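\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\preu}{\noindent{\sc Proof: \ }}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\pol}{{\rm Pol}}
\newcommand{\polr}{{\rm Pol}_{\bf R}}
\newcommand{\calf}{{\cal F}}
\newcommand{\cali}{{\cal I}}
\newcommand{\call}{{\cal L}}
\newcommand{\calm}{{\cal M}}
\newcommand{\caln}{{\cal N}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\tr}{{\rm tr}}

\title{The integer cohomology rings of polygon spaces\\ with arbitrary side lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
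\maketitle

\begin{abstract}
Hausmann and Knutson found the integer cohomology ring of the space of polygons in $\R^3$ with given side lengths, and the $\Z_2$ ring of its planar counterpart, assuming that no polygon lies on a line. We remove this assumption and replace $\Z_2$ by $\Z$. For every length vector we determine the integer cohomology ring of the spatial polygon space, and of the planar polygon spaces modulo rotations and modulo all isometries. In the spatial case the lined configurations produce classes of odd degree. These form torsion-free groups for equilateral polygons, but in general they can form any finitely generated abelian group. The planar results are new even when the spaces are smooth.
\end{abstract}

\section*{Introduction}

The closed polygons with side lengths $\alpha=(\alpha_1,\dots,\alpha_m)\in\R_+^m$ give rise to three moduli spaces:

1. $\pol(\alpha)$, the polygons in $\R^3$ modulo rotations, which is also the quotient of the semistable configurations of $m$ weighted points on $\C P^1$ \cite{Kl,KM};

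2. $\pol(\alpha;\R^2)$, the polygons in the plane modulo $SO_2$;

3. $\polr(\alpha)$, the polygons in the plane modulo $O_2$.

\noindent One calls $\alpha$ \emph{generic} if no polygon lies on a line. The three spaces are then manifolds. Otherwise they are in general singular, as in the classical case of an even number of equal sides.

For generic $\alpha$, Hausmann and Knutson gave presentations of $H^*(\pol(\alpha);\Z)$ and $H^*(\polr(\alpha);\Z_2)$ \cite[6.4 and 9.2]{HK}. Less is known without genericity. Kamiyama computed the rational homology of $\pol(\alpha)$ in the equilateral case \cite{Ka1}. Delarue, Ramacher and Schmitt \cite{DRS} compared the real cohomology of a singular circle quotient with that of a desingularization, and showed that for isolated fixed points its even part is a linear quotient of equivariant cohomology. They point out that the cohomology ring of $\pol(\alpha)$ is unknown in general.

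In the plane the integer rings were incompletely known even for generic $\alpha$. The homology groups of $\pol(\alpha;\R^2)$ are due to Farber and Sch\"utz \cite{FS}. Farber, Hausmann and Sch\"utz \cite{FHS} described a subring of about half the total rank. Sch\"utz \cite{Sc} found the rational module structure over this subring and, for certain $\alpha$, the subring generated in degree 1. Davis \cite{Da} obtained the rational ring when degrees exclude what he calls exotic products, and showed that such products do occur. For $\polr(\alpha)$, the homology in the equilateral case is studied in \cite{Ka2}.

In this paper we compute the integer cohomology rings of all three spaces for every $\alpha$ (Theorems \ref{main}, \ref{planar} and \ref{real}). For $\pol(\alpha)$ the answer is as follows. Read the presentation of \cite{HK} with strictly long subsets only, and evaluate its elements at the lined configurations. The kernel of this evaluation is the reduced even cohomology. Its cokernel gives the odd cohomology, which annihilates all classes of positive degree. For $\pol(\alpha;\R^2)$, the exotic products are all governed by one second order operator on an exterior algebra.

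There are four steps.

1. Compute the equivariant cohomology of the space of polygons with one side held fixed (Sections \ref{thom} and \ref{spatial}).

2. Pass to the orbit space, taking account of the fixed points (Section \ref{spatial}).

3. In the plane, move each product into a smaller configuration space where it has top degree and is detected by explicit tori (Section \ref{rot}).

4. Descend to $\polr(\alpha)$ using twisted coefficients and the transfer (Section \ref{refl}). This also gives its $\Z_2$ ring for all $\alpha$.

The first step follows known lines: it is Kirwan's method \cite{Ki}, with the diagonal submanifolds used in \cite{FS}; compare \cite{FF,Fr}. We include the proof because we need it for all $\alpha$ and with twisted coefficients.

In Section \ref{equil} we make the answer explicit for equilateral polygons. In Section \ref{torsion} we show that any finitely generated abelian group can occur in any odd degree $\ge3$. Section \ref{examples} contains examples.

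\tableofcontents

\section{The polygon spaces}\label{spaces}

Let $m\ge3$, $n=m-1$, and $[k]=\{1,\dots,k\}$. We abbreviate $S\cup\{m\}$ to $S\cup m$, $L-\{a,b\}$ to $L-ab$, and so on. Put $\alpha_J=\sum_{j\in J}\alpha_j$. A subset $J\subset[m]$ is \emph{short}, \emph{median} or \emph{long} according as $\alpha_J$ is less than, equal to or greater than $\frac12\alpha_{[m]}$. Any two long subsets meet. Let $\call$ be the family of long subsets, and put
$$\call_m=\{S\subset[n]\mid S\cup m\hbox{ is long}\},\qquad
\calm_m=\{J\subset[n]\mid J\cup m\hbox{ is median}\}.$$

Let $d=2$ or $3$ and fix a unit vector $e\in\R^d$. Define
$$P=\{u\in(S^{d-1})^m\mid u_m=e\},\qquad \mu(u)=\sum_{i=1}^m\alpha_iu_i,\qquad A=\mu^{-1}(0)\subset P.$$
For $d=3$ let $G=SO_2$ be the group of rotations fixing $e$; then $\pol(\alpha)=A/G$. For $d=2$ let $G=\{1,\tau\}$, where $\tau$ is the reflection fixing $e$; then $\pol(\alpha;\R^2)=A$ and $\polr(\alpha)=A/G$.

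The group $G$ acts freely on $P$ away from the fixed points $z_J$, $J\subset[n]$, given by $u_i=e$ for $i\in J\cup m$ and $u_i=-e$ otherwise. The fixed set of $A$ is $\Sigma=\{z_J\mid J\in\calm_m\}$. It is empty exactly when $\alpha$ is generic.

Let $F$ be the ring of functions $\calm_m\to\Z$. For $S\subset[n]$, define $x_S\in F$ by $x_S(J)=1$ if $S\subset J$ and $x_S(J)=0$ otherwise. Let
$$F_k=\hbox{the subgroup of $F$ spanned by the $x_S$ with }|S|\le k.$$
Thus $F_k$ consists of the restrictions to $\calm_m\subset\{0,1\}^n$ of the integer polynomials of degree $\le k$.

Coefficients are $\Z$ unless stated, and $H_G^*$ is Borel cohomology. Our spaces and their orbit spaces are semialgebraic, so singular cohomology agrees with \v Cech cohomology. We write $\delta$ for coboundary maps.

\begin{Lemma}\label{orbit}
With coefficients $\Z$ or $\Z_2$:

(a) $H^*(A/G,\Sigma)\cong H^*_G(A,\Sigma)$ as rings.

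(b) The ring map $H^j(A/G,\Sigma)\to H^j(A/G)$ is bijective for $j\ge2$ and onto for $j=1$. Moreover $H^1(A/G)\cong\ker\big(H^1_G(A)\to H^1_G(\Sigma)\big)$.

(c) The image of $\delta:H^*_G(\Sigma)\to H_G^{*+1}(A,\Sigma)$ annihilates $H^*_G(A,\Sigma)$.
\end{Lemma}

\preu Part (a) holds because the action is free off $\Sigma$ \cite[Ch.~VII, \S1]{Br}. Part (b) follows from (a) and the exact sequences of the two pairs, as $\Sigma$ is finite. For (c), a product of two relative classes depends only on the image of the first in $H_G^*(A)$. \cqfd

\section{Thom classes of the long diagonals}\label{thom}

We treat three cohomology theories $h^*$ together.
\begin{itemize}
\item[(I)] $d=3$ and $h^*=H_G^*$. Then $h^*(pt)=\Z[R]$, where $R$, of degree 2, is the Euler class of $T_{-e}S^2$. The Euler class of $T_eS^2$ is $-R$.
\item[(II)] $d=2$ and $h^*=H^*$.
\item[(III)] $d=2$ and $h^*=H^*_G(-;\Z(0))\oplus H^*_G(-;\Z(1))$, where $\tau$ acts on $\Z(w)=\Z$ by $(-1)^w$. Then $h^*(pt)=\Z[R]/(2R)$, where $R\in H^1_G(pt;\Z(1))$ is the Euler class of the sign representation.
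\end{itemize}
For nonempty $L\subset[m]$ consider the diagonal
$$W_L=\{u\in P\mid u_i=u_j\hbox{ for all }i,j\in L\}.$$
Its normal bundle is a sum of $|L|-1$ copies of a pullback of $TS^{d-1}$. So it has a Thom class $\theta_L\in h^*(P,P-W_L)$ of degree $(d-1)(|L|-1)$. In case (I) we use the complex orientation. In case (III) the coefficients are $\Z(|L|-1)$. We also write $\theta_L$ for the image in $h^*(P,P')$, for any $P'$ disjoint from $W_L$.

For $L$ long, let $p_L$ be the fixed point with $u_i=v$ for $i\in L$ and $u_i=-v$ for $i\notin L$, where $v=\pm e$. By the triangle inequality,
\begin{equation}\label{tri}
|\mu|\ \ge\ \alpha_L-\alpha_{[m]-L}>0\quad\hbox{on }W_L,\hbox{ with equality only at }p_L.
\end{equation}
In particular $W_L$ misses $A$.

\begin{Proposition}\label{morse}
In each of the three cases, $h^*(P,A)$ is a free $h^*(pt)$-module with basis $\{\theta_L\mid L\in\call\}$.
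\end{Proposition}

\preu Let $f=|\mu|^2$. At a critical point $u\notin A$ the vectors $u_1,\dots,u_n$ are parallel to $\mu(u)$, and hence so is $u_m$. So the critical points outside $A$ are the $p_L$.

Near $p_L$ write $u_i=\varepsilon_i(y_i+\sqrt{1-|y_i|^2}\,v)$ with $y_i\perp v$, where $\varepsilon_i=1$ for $i\in L$ and $\varepsilon_i=-1$ otherwise. With $s=\sum\varepsilon_i\alpha_i>0$, the quadratic part of $f$ is
$$\Big|\sum\varepsilon_i\alpha_iy_i\Big|^2-s\sum\varepsilon_i\alpha_i|y_i|^2.$$
This form is unchanged when the same vector is added to all $m$ of the $y_i$. So instead of imposing $y_m=0$ we may work modulo such translations. The form is positive definite on $\{y_i=0\hbox{ for }i\in L\}$, which represents the tangent space of $W_L$. It is negative definite on $\{y_i=0\hbox{ for }i\notin L,\ \sum_{i\in L}\alpha_iy_i=0\}$, which has complementary dimension. Hence $p_L$ is nondegenerate, and an invariant negative disc $D_L$ at $p_L$ is a normal disc to $W_L$.

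Put $P^c=f^{-1}[0,c]$. Let $0<c<c'$ be regular values with just one critical value between them. By equivariant Morse theory, $h^*(P^{c'},P^c)$ is the sum of the $h^*(D_L,\partial D_L)$ over the $p_L$ at that level. By (\ref{tri}), for such an $L$ the diagonal $W_L$ misses $P^c$ and the other discs. So $\theta_L\in h^*(P,P^c)$ restricts to a free generator of its own summand and to zero in the others.

The exact sequences of the triples $(P,P^{c'},P^c)$ therefore break into short ones. By descending induction, $h^*(P,P^c)$ is free on the $\theta_L$ with $f(p_L)>c$. Now let $c\to0$ and use $A=\bigcap_{c>0} P^c$ and the continuity of \v Cech cohomology. \cqfd

Let $V_i\in h^*(P)$ be the image of $\theta_{\{i,m\}}$, and let $V_S=\prod_{i\in S}V_i$, in increasing order. We orient $W_{S\cup m}$ so that $\theta_{S\cup m}$ maps to $V_S$. Applying Proposition \ref{morse} to a length vector for which $\{m\}$ is long, so that $A=\emptyset$, gives
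\begin{equation}\label{basisP}
h^*(P)\hbox{ is free over $h^*(pt)$ on the }V_S,\ S\subset[n].
\end{equation}

\begin{Lemma}\label{triang}
In cases (I) and (III), and for $L,L'$ long, $\theta_L$ restricts at $p_{L'}$ to $\pm R^{|L|-1}$ if $L\subset L'$, and to $0$ otherwise.
\end{Lemma}

\preu As $L$ meets $L'$, we have $p_{L'}\in W_L$ exactly when $L\subset L'$. At such a point the Thom class restricts to the Euler class of the normal representation. \cqfd

\section{The cohomology ring of $\pol(\alpha)$}\label{spatial}

In this section $d=3$. Let $B$ be the quotient of the polynomial ring $\Z[R,V_1,\dots,V_n]$, with generators of degree 2, by the three families
$$\begin{array}{lll}
\hbox{(R1)}& V_i^2+RV_i & i\in[n],\\[3pt]
\hbox{(R2)}& V_S & S\in\call_m,\\[3pt]
\hbox{(R3)}& \sum_{S\subsetneq L}V_S\,R^{|L-S|-1}\qquad & L\subset[n]\hbox{ long}.
\end{array}$$
Median subsets give no relators.

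\begin{Proposition}\label{equivB}
$H^*_G(A)\cong B$. This ring is torsion-free, and
$${\rm rank}\,B^{2k}=\sum_{j\le k}\binom nj-\#\{L\in\call\mid |L|\le k+1\}.$$
\end{Proposition}

\preu At $z_J$ the class $V_S$ restricts to $(-R)^{|S|}$ if $S\subset J$, and to $0$ otherwise. With (\ref{basisP}) this shows that a class in $H^*_G(P)$ is determined by its restrictions to the $z_J$. It follows that $H_G^*(P)$ is presented by (R1).

For $L\subset[n]$, both $\theta_L$ and the expression (R3) restrict at $z_J$ to $R^{|L|-1}$ if $L\cap J=\emptyset$, to $(-R)^{|L|-1}$ if $L\subset J$, and to $0$ otherwise. So (R2) and (R3) are the images in $H^*_G(P)$ of the $\theta_L$, $L\in\call$.

By Proposition \ref{morse} and Lemma \ref{triang}, the map $H^*_G(P,A)\to H^*_G(P)$ is injective, and stays so modulo every prime. Its cokernel is therefore $H^*_G(A)$, is torsion-free, and has the stated ranks. \cqfd

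Restriction to $\Sigma$, followed by setting $R=1$, is a ring homomorphism
$$\ev:B\to F,\qquad R\mapsto1,\qquad V_S\mapsto(-1)^{|S|}x_S,$$
and $\ev(B^{2k})=F_k$.

\begin{Theorem}\label{main}
Let $\alpha\in\R_+^m$ be arbitrary. Then $H^0(\pol(\alpha))=B^0$, $H^1(\pol(\alpha))=0$, and for $k\ge1$
$$H^{2k}(\pol(\alpha))\cong\ker\big(\ev:B^{2k}\to F\big),\qquad H^{2k+1}(\pol(\alpha))\cong F/F_k.$$
The even classes multiply as in $B$. The product of an odd class with any class of positive degree is zero.
\end{Theorem}

\preu Both $H^*_G(A)$ and $H_G^*(\Sigma)$ vanish in odd degrees, and $H_G^{2k}(\Sigma)=F\cdot R^k$. The sequence of the pair becomes
$$0\to H_G^{2k}(A,\Sigma)\to B^{2k}\xrightarrow{\ \ev\ }F\xrightarrow{\ \delta\ }H_G^{2k+1}(A,\Sigma)\to0.$$
Its first map is multiplicative, and every odd class is a coboundary. Apply Lemma \ref{orbit}. \cqfd

For generic $\alpha$ one has $F=0$, and this is the presentation of \cite[Theorem 6.4]{HK}.

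\begin{Corollary}\label{betti}
The even cohomology of $\pol(\alpha)$ is torsion-free. For $k\ge1$ the Betti numbers are $b_{2k}={\rm rank}\,B^{2k}-{\rm rank}\,F_k$ and $b_{2k+1}=|\calm_m|-{\rm rank}\,F_k$.
\end{Corollary}

\begin{Remark}\rm
The abelian polygon space of \cite{HK,DRS} is $\{u\in P\mid\langle\mu(u),e\rangle=0\}/G$. Theorem \ref{main} holds for it with (R3) replaced by $\prod_{i\in L}(V_i+R)$. Indeed, in Section \ref{thom} one replaces $f$ by $\langle\mu,e\rangle^2$, and $W_L$ for $m\notin L$ by $\{u_i=-e\hbox{ for }i\in L\}$, whose class is this product. The critical points are again the $p_L$, the Hessian is now diagonal, and the rest of the proof is the same.
\end{Remark}

\section{Equilateral polygon spaces}\label{equil}

Let $m=2r$ and $\alpha=(1,\dots,1)$. Then $\calm_m$ consists of the $(r-1)$-subsets of $[2r-1]$. The following fact about inclusion matrices is known (see \cite{Wi}); we recall a proof.

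\begin{Lemma}\label{wilson}
Let $k\le\min(h,N-h)$. In the group of integer functions on the $h$-subsets of $[N]$, the $x_S$ with $|S|\le k$ span a direct summand of rank $\binom Nk$.
\end{Lemma}

\preu The identity $(h-|S|)x_S=\sum_{i\notin S}x_{S\cup i}$ shows that the rank over $\Q$ is at most $\binom Nk$. It suffices to show that the rank $\rho(N,h,k)$ modulo any prime is at least $\binom Nk$.

Passing to complements, assume $h\le N-h$. The cases $k=0$ and $k=h$ are clear. Otherwise restrict to the subsets not containing $N$. The multiples of $x_{\{N\}}$ lie in the kernel, so $\rho(N,h,k)\ge\rho(N-1,h,k)+\rho(N-1,h-1,k-1)$. Conclude by induction on $N$. \cqfd

\begin{Corollary}\label{equicor}
For $m=2r$, the integer cohomology of $\pol(1,\dots,1)$ is torsion-free. Its Betti numbers in positive degrees are
$$b_{2k}=\sum_{j\le\min(k-1,\,m-3-k)}\binom{m-1}j,\qquad
b_{2k+1}=\binom{m-1}{r-1}-\binom{m-1}k\quad(1\le k\le r-2),$$
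and the other odd Betti numbers vanish.
\end{Corollary}

\preu Lemma \ref{wilson} describes $F_k$ for $k\le r-1$, and $F_k=F$ for $k\ge r-1$. The long subsets are those with more than $r$ elements. Substitute in Corollary \ref{betti}, using $\binom m{j+1}=\binom nj+\binom n{j+1}$ and $\binom nj=\binom n{n-j}$. \cqfd

The rational homology of these spaces was found in \cite{Ka1}.

\section{Torsion}\label{torsion}

Nothing as simple as Corollary \ref{equicor} holds for general $\alpha$.

\begin{Theorem}\label{univ}
Let $k\ge1$ and let $\Gamma$ be a finitely generated abelian group. There is a vector $\alpha$ of positive integers such that $H^{2k+1}(\pol(\alpha))\cong\Gamma$.
\end{Theorem}

\preu For $\Omega\subset\{0,1\}^N$ let $F(\Omega)=\Z^\Omega$, and let $F_k(\Omega)$ be the subgroup given by integer polynomials of degree $\le k$. Call a nonempty $\Omega$ \emph{flat} if its points all have the same coordinate sum $h\ge1$ and its affine hull contains no other vertex of the cube.

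\emph{Every flat set is an $\calm_m$.} Choose an integer linear equation whose solutions in $\{0,1\}^N$ are exactly the points of $\Omega$. Adding a large multiple of $\sum y_i=h$ preserves this property and gives an equation $\sum\alpha_iy_i=c$ with all $\alpha_i>0$. Put $m=N+2$, $\alpha_{N+1}=2c+1$ and $\alpha_m=\alpha_{[N]}+1$. For $J\subset[N+1]$, the set $J\cup m$ is median exactly when $\alpha_J=c$, and this forces $N+1\notin J$. So $\calm_m=\Omega$.

By Theorem \ref{main} it now suffices to find a flat $\Omega$ with $F/F_k\cong\Gamma$. We shall also arrange that $F_{k+1}=F$.

\emph{Reduction to $k=1$.} The set $I=\{(1,0),(0,1)\}$ is flat, and so is a product of flat sets. One has $F_{j+1}(\Omega\times I)\cong F_{j+1}(\Omega)\oplus F_j(\Omega)$ inside $F(\Omega\times I)\cong F(\Omega)\oplus F(\Omega)$. So if $\Omega$ is a solution for $k$, then $\Omega\times I$ is one for $k+1$.

\emph{Reduction to cyclic groups.} Let $\Omega,\Omega'$ be flat with coordinate sums $h,h'$. Let $\Omega''$ consist of the points $(y,0,1^{h'},0^h)$ for $y\in\Omega$ and $(0,y',0^{h'},1^h)$ for $y'\in\Omega'$. In an affine combination of these which is a vertex of the cube, the total weight on $\Omega$ is $0$ or $1$, say $1$. The second block then has coordinate sum $0$, so it vanishes, and the first block lies in $\Omega$. Hence $\Omega''$ is flat. Also $F_j(\Omega'')=F_j(\Omega)\oplus F_j(\Omega')$ for $j\ge1$.

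\emph{Cyclic groups.} The sets $I$ and $I\times I$ give $0$ and $\Z$. For $q\ge2$ take $3q$ points $y^1,\dots,y^{3q}$ with one coordinate for each $q$-subset $C\subset[3q]$, namely $y^j_C=1$ if $j\in C$ and $y^j_C=0$ otherwise. In $F=\Z^{3q}$, the subgroup $F_1$ consists of the vectors whose sum is divisible by $q$. So $F/F_1\cong\Z/q$. Two $q$-subsets can meet in any given singleton, so $F_2=F$.

To check flatness, let $\sum\lambda_jy^j$ be a vertex with $\sum\lambda_j=1$. Any $q$ of the $\lambda_j$ add up to $0$ or $1$. So the $q$ largest, the $q$ middle and the $q$ smallest add up to $1$, $0$ and $0$. This forces the $2q$ smallest to vanish. Each remaining $\lambda_j$ is then $0$ or $1$, and the vertex is one of the $y^j$. \cqfd

\section{Planar polygons modulo rotations}\label{rot}

From now on $d=2$, and we number the sides so that {\bf $\alpha_m$ is maximal}. Identify $\R^2$ with $\C$ and $e$ with $1$. Then $P$ is a torus, and $H^*(P)$ is the exterior algebra $E$ on the classes $V_i$, which in this non-equivariant setting we call $X_i$. Let $\partial_i$ be the antiderivation of $E$ with $\partial_iX_j=\delta_{ij}$, and put
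$$\partial=\sum_i\partial_i,\qquad D=\sum_{a<b}\partial_b\partial_a.$$
For $L\subset[n]$ the diagonal $W_L$ is dual to $\prod_{i\in L-a}(X_i-X_a)=\pm\partial X_L$, for any $a\in L$. We orient it so that $\theta_L$ maps to $\partial X_L$.

For $N\subset[n]$, let $T^N$ be the torus with coordinates $u_i$, $i\in N$, and with $u_m=1$. Call a family $\calf$ of nonempty subsets of $N\cup m$ \emph{admissible} if

(i) it is closed under passing to larger subsets;

(ii) any two of its members meet;

(iii) if $L\in\calf$ and $i\in L\subset N$, then $(L-i)\cup m\in\calf$.

\noindent The family $\call$ is admissible, as $\alpha_m$ is maximal. By (ii) and (iii), \emph{two members contained in $N$ have at least two elements in common}. Put
$$U(\calf)=T^N-\bigcup_{L\in\calf}W_L.$$

\begin{Lemma}\label{cells}
In cases (II) and (III), $h^*(T^N,U(\calf))$ is free over $h^*(pt)$ on the $\theta_L$, $L\in\calf$. Consequently $A\subset U(\call)$ induces an isomorphism in $h^*$.
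\end{Lemma}

\preu By (ii), $W_L\cap W_{L'}=W_{L\cup L'}$ for $L,L'\in\calf$. So the complement of $U(\calf)$ is the disjoint union of the sets $W_L^\circ=W_L-\bigcup_{L'\supsetneq L}W_{L'}$. Dividing by the common value of the $u_i$, $i\in L$, identifies $W_L^\circ$ with a power of $S^1-\{1\}$, which is equivariantly contractible.

Add the $W_L^\circ$ to $U(\calf)$ one at a time, in order of increasing $|L|$. This gives open sets $U_0\subset U_1\subset\cdots$, where $U_j-U_{j-1}=W_L\cap U_j$ for the $j$th set $L$. By the Thom isomorphism, $h^*(U_j,U_{j-1})$ is free on the restriction of $\theta_L\in h^*(T^N,U_{j-1})$. The first claim follows by descending induction on $j$. The second follows from Proposition \ref{morse} and the five lemma. \cqfd

For $L\in\calf$ with $L\subset N$, write $\partial X_L=\sum_{i\in L}\varepsilon_iX_{L-i}$ and put
$$\kappa_L=\theta_L-\sum_{i\in L}\varepsilon_i\,\theta_{(L-i)\cup m}.$$
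By (iii), the $\kappa_L$ form a basis of the kernel of $H^*(T^N,U(\calf))\to H^*(T^N)$, and the image is spanned by the $X_S$ with $S\cup m\in\calf$. The exact sequence of the pair gives:

\begin{Lemma}\label{addbasis}
$H^*(U(\calf))$ is free abelian. A basis consists of the $X_S$ with $S\subset N$ and $S\cup m\notin\calf$, together with any classes $Y_L$ of degree $|L|-2$ such that $\delta Y_L=\pm\kappa_L$, one for each $L\in\calf$ contained in $N$.
\end{Lemma}

For $\calf=\call$ this is the additive result of \cite{FS}. To compute products we must choose the $Y_L$ well.

For distinct $a,b\in N$, let $T_{ab}\subset T^N$ be a torus obtained by fixing $u_a$ and $u_b$ so that $1,u_a,u_b$ are distinct and in counterclockwise order. The tori obtained from different choices are homotopic through such tori. We identify $H^*(T_{ab})$ with the exterior algebra on the $X_i$, $i\in N-ab$. Call $\{a,b\}$ a \emph{free pair} for $\calf$ if $(N-ab)\cup m\notin\calf$.

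\begin{Lemma}\label{detect}
Suppose $N\in\calf$. Then $H^k(U(\calf))=0$ for $k>|N|-2$, and the tori $T_{ab},T_{ba}$ of a free pair lie in $U(\calf)$. If $\delta Y=\kappa_N$, then for each free pair
\begin{equation}\label{jump}
Y|_{T_{ab}}-Y|_{T_{ba}}=\epsilon\,\partial_b\partial_aX_N,
\end{equation}
with a sign $\epsilon$ depending only on $|N|$. If there is a free pair, a class in $H^{|N|-2}(U(\calf))$ is determined by its restrictions to the tori of the free pairs.
\end{Lemma}

\preu By (iii), all the sets $(N-i)\cup m$ belong to $\calf$. So Lemma \ref{addbasis} gives the vanishing, and shows that $H^{|N|-2}$ has as a basis $Y$ and the $X_{N-ab}$ for the free pairs.

At a point of $T_{ab}$ or $T_{ba}$, a set of indices with equal coordinates contains at most one of $a,b,m$. So it lies in $(N-ab)\cup m$, in $N-a$ or in $N-b$. For a free pair none of these is in $\calf$, by (iii). Hence both tori lie in $U(\calf)$.

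Let $C$ be the cylinder on which $u_b=-1$ and $u_a$ runs counterclockwise through the left half of the circle. Orient it as the product of this arc with $T^{N-ab}$, so that its boundary is $T_{ba}-T_{ab}$. Since $u_a,u_b\ne1$ on $C$, it misses every $W_{(N-i)\cup m}$. So $\langle\delta Y,C\rangle=\langle\theta_N,C\rangle$. The rest of the torus $\{u_b=-1\}$ misses $W_N$, so this number is the value of $\partial X_N$ on that torus. There $\partial X_N$ restricts to $\partial_bX_N=X_a\,\partial_a\partial_bX_N$. This proves (\ref{jump}).

Finally, $X_{N-ab}$ restricts to the same generator on $T_{ab}$ and $T_{ba}$, and to zero on the tori of the other pairs. Together with (\ref{jump}) this proves the last claim. \cqfd

For $L\subset[n]$ with $|L|\ge2$, let $\calf_L$ be the family of subsets of $L\cup m$ that omit at most one element. It is admissible and every pair is free. Put $U_L=U(\calf_L)\subset T^L$. Take $\epsilon Y$ in (\ref{jump}) and add suitable multiples of the $X_{L-ab}$. We obtain a unique class $Y_L\in H^{|L|-2}(U_L)$ such that
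\begin{equation}\label{norm}
Y_L|_{T_{ab}}=\partial_b\partial_aX_L,\qquad Y_L|_{T_{ba}}=0\qquad\hbox{for all $a<b$ in }L,
\end{equation}
and it satisfies $\delta Y_L=\pm\kappa_L$. If an admissible $\calf$ contains $L$, then $T^N\to T^L$ maps $U(\calf)$ into $U_L$, and we write $Y_L$ for the pullback as well. In particular $Y_L\in H^*(A)$ is defined for every long $L\subset[n]$.

Let $\cali\subset E$ be the ideal spanned by the $X_S$ with $S\in\call_m$. Let $\caln\subset E$ be the ideal spanned by the $X_L$ with $L\subset[n]$ long. Note that $\cali\caln=0$. Extend $X_L\mapsto Y_L$ to an additive map $Y:\caln\to H^*(A)$ of degree $-2$.

\begin{Theorem}\label{planar}
Let $\alpha\in\R_+^m$ be arbitrary, with $\alpha_m$ maximal. Then $Y$ is injective and
$$H^*(\pol(\alpha;\R^2))=E/\cali\ \oplus\ Y(\caln).$$
The first summand is a subring. For $y\in E$ and $x,x'\in\caln$,
$$y\,Y(x)=Y(yx),\qquad Y(x)\,Y(x')=Y\big((Dx)\,x'\big).$$
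The reflection acts by $\tau^*X_i=-X_i$ and $\tau^*Y_L=(-1)^{|L|}(DX_L-Y_L)$.
\end{Theorem}

Thus $Y_LY_{L'}=\pm Y_{L\cup L'}$ if $|L\cap L'|=2$, and $Y_LY_{L'}=0$ otherwise. The subring $E/\cali$ is the one found in \cite{FHS}.\medskip

\preu The additive statement follows from Lemmas \ref{cells} and \ref{addbasis}. We prove each formula in a space $U(\calf)$ with $\calf\subset\call$, and pull it back to $A$.

\emph{The product $X_iY_L$.} If $i\in L$, it lies in $H^{|L|-1}(U_L)=0$, as required. If $i\notin L$, take $N=L\cup i$ and let $\calf$ consist of the subsets of $N\cup m$ containing a member of $\calf_L$. This family is admissible, and its free pairs are the pairs $a<b$ in $L$. Both $X_iY_L$ and $Y(X_iX_L)$ have degree $|N|-2$. By (\ref{norm}) both vanish on $T_{ba}$, and on $T_{ab}$ both restrict to
$$X_i\,\partial_b\partial_aX_L=\partial_b\partial_a(X_iX_L).$$
By Lemma \ref{detect} they are equal.

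\emph{The product $Y_LY_{L'}$.} Take $N=L\cup L'$ and let $\calf$ consist of the subsets of $N\cup m$ containing a member of $\calf_L$ or of $\calf_{L'}$. It satisfies (i) and (iii), and it satisfies (ii) because it lies in $\call$. Recall that $|L\cap L'|\ge2$. The product has degree $|N|+|L\cap L'|-4$. If $|L\cap L'|\ge3$, it vanishes by Lemma \ref{detect}, and $(DX_L)X_{L'}=0$ too.

Suppose $L\cap L'=\{a,b\}$ with $a<b$. This is then the only free pair. Put $y=\partial_b\partial_aX_L$, which involves neither $X_a$ nor $X_b$. Then $(DX_L)X_{L'}=yX_{L'}$. Both $Y_LY_{L'}$ and $Y(yX_{L'})$ vanish on $T_{ba}$, and on $T_{ab}$ both restrict to $y\,\partial_b\partial_aX_{L'}$. So they are equal.

\emph{The reflection.} We work in $U_L$. The map $\tau$ exchanges $T_{ab}$ and $T_{ba}$ and negates each $X_i$. So for $a<b$, the class $(-1)^{|L|}\tau^*Y_L$ restricts to $0$ on $T_{ab}$ and to $\partial_b\partial_aX_L$ on $T_{ba}$. The class $DX_L-Y_L$ has the same restrictions. \cqfd

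\section{Planar polygons modulo isometries}\label{refl}

We now use theory (III), split as
$$H^k_+=H^k_G(-;\Z(k)),\qquad H^k_-=H^k_G(-;\Z(k+1)).$$
Untwisted cohomology is $H_+$ in even degrees and $H_-$ in odd degrees. The classes $R$ and $\theta_L$ lie in $H_+$. So $H_-^*$ vanishes for a point, for $P$, and for the pairs in Proposition \ref{morse} and Lemma \ref{cells}.

Write $z\mapsto\bar z$ for the map to non-equivariant cohomology. We have $\bar R=0$ and $\bar V_i=X_i$, and we choose the equivariant $\theta_L$ to lift those of Section \ref{rot}. The transfers $\tr:H^k\to H^k_G(-;\Z(w))$ are natural, are defined for pairs, commute with $\delta$, and satisfy
\begin{equation}\label{transfer}
\tr(\bar z)=2z,\qquad z\,\tr(y)=\tr(\bar z\,y),\qquad \overline{\tr(y)}=y+(-1)^w\tau^*y.
\end{equation}
We write $\tr_\pm$ for the transfer with values in $H^k_\pm$.

By (\ref{basisP}), an element of $H^k_+(P)$ is uniquely a sum $\sum c_SV_SR^{k-|S|}$, with $c_S\in\Z$ for $|S|=k$ and $c_S\in\Z_2$ for $|S|<k$. For $k\ge1$ it restricts at $z_J$ to $\sum_{S\subset J}c_S\in\Z_2$. It is therefore determined by these restrictions and by its non-equivariant image. Hence $H_+^*(P)$ is the ring $\Lambda$ generated in degree 1 by a central element $R$ and by $V_1,\dots,V_n$, with relations
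$$2R=0,\qquad V_iV_j=-V_jV_i\ \ (i\ne j),\qquad V_i^2=RV_i.$$
Let $\partial V_L$ and $DV_L$ be obtained from $\partial X_L$ and $DX_L$ by replacing each $X_S$ by $V_S$. Put
$$r_L=\partial V_L+\sum_{S\subset L,\ |L-S|\ge2}V_SR^{|L-S|-1},\qquad
s_L=DV_L+\sum_{S\subset L,\ |L-S|\ge3}V_SR^{|L-S|-2}.$$
Let $B_\R$ be the quotient of $\Lambda$ by the $V_S$ with $S\in\call_m$ and the $r_L$ with $L\subset[n]$ long.

\begin{Proposition}\label{equivR}
(a) $H^*_+(A)\cong B_\R$.

(b) $H^*_-(A)$ is free abelian on the classes $\tr_-Y_L$, for $L\subset[n]$ long.

(c) $\tr_+Y_L=s_L$ when $|L|\ge3$.
\end{Proposition}

\preu The sequence of the pair with coefficients $\Z(k)$ reads
$$0\to H_-^{k-1}(A)\xrightarrow{\ \delta\ }H^k_+(P,A)\to H^k_+(P)\to H^k_+(A)\to0.$$

(a) We have $\bar r_L=\partial X_L$. The restriction of $r_L$ at $z_J$ counts the subsets $S\subset L\cap J$ other than $L$. This number is odd exactly when $L\cap J=\emptyset$ or $L\subset J$, that is, when $z_J\in W_L$. So $r_L$ is the image of $\theta_L$, and (a) follows from Proposition \ref{morse}.

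(b) Let $k\ge1$, and suppose that $z=\sum c_LR^{k+1-|L|}\theta_L$ maps to zero in $H^k_+(P)$. By Lemma \ref{triang} all the $c_L$ are even. As $2R=0$, we get $z=2z'$, where $z'$ is an integer combination of the $\theta_L$ with $|L|=k+1$. Twice an element of $\Lambda$ vanishes exactly when its non-equivariant image does. So the image of $\delta$ has as a basis the $2\kappa_L$ with $|L|=k+1$, where $\kappa_L$ is now formed from the equivariant Thom classes. By (\ref{transfer}), $\delta\,\tr_-Y_L=\pm2\kappa_L$.

(c) We work in $U_L$. As $H_-^*(T^L,U_L)=0$, the map $H_+^*(T^L)\to H^*_+(U_L)$ is onto. So
$$\tr_+Y_L=\sum_{S\subset L,\ |L-S|\ge2}c_SV_SR^{|L-S|-2}.$$
By (\ref{transfer}) and the formula for $\tau^*Y_L$, which was proved in $U_L$, the non-equivariant image of this class is $DX_L$. So the terms with $|L-S|=2$ add up to $DV_L$, and their coefficients are $\pm1$.

The fixed point $z_J$ lies in $U_L$ for $J\subset L$ with $1\le|J|\le|L|-2$. The transfer of a class of positive degree restricts to zero there, so $\sum_{S\subset J}c_S$ is even. By induction on $|J|$, all the $c_J$ are congruent to $c_\emptyset$ modulo 2. Hence they are all odd. \cqfd

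Let $\Phi=F/2F$, and let $\Phi_k$ be the image of $F_k$ in $\Phi$. For $k\ge1$, restriction to $\Sigma$ is the map $B_\R^k\to\Phi$ given by $V_SR^{k-|S|}\mapsto x_S$. Its image is $\Phi_k$; call its kernel $K^k$. Let $\caln^j$ be the degree $j$ part of $\caln$, and let $s:\caln\to B_\R$ be the additive map with $s(X_L)=s_L$.

\begin{Theorem}\label{real}
Let $\alpha\in\R_+^m$ be arbitrary, with $\alpha_m$ maximal. There are injective additive maps $Z:\caln^{j+2}\to H^j(\polr(\alpha))$, for odd $j$, such that $H^0(\polr(\alpha))=B_\R^0$, $H^1(\polr(\alpha))=Z(\caln^3)$, and for $k\ge1$
$$H^{2k}(\polr(\alpha))\cong K^{2k},\qquad H^{2k+1}(\polr(\alpha))\cong Z(\caln^{2k+3})\oplus\Phi/\Phi_{2k}.$$
The even classes multiply as in $B_\R$. The summands $\Phi/\Phi_{2k}$ annihilate all classes of positive degree. For $b\in K^{2k}$ and $x,x'\in\caln$ of odd degree,
$$b\,Z(x)=Z(\bar b\,x),\qquad Z(x)\,Z(x')=s\big((Dx)\,x'\big).$$
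\end{Theorem}

\preu Since $H^*_-(\Sigma)=0$, for each $j\ge1$ there is an exact sequence
\begin{equation}\label{seqR}
0\to H^j_+(A,\Sigma)\to B_\R^j\to\Phi\xrightarrow{\ \delta\ }H_-^{j+1}(A,\Sigma)\to H_-^{j+1}(A)\to0.
\end{equation}
For $x$ of odd degree, lift $Y(x)$ to a class $\tilde Y(x)\in H^*(A,\Sigma)$. The lift is unique in degrees $\ge2$. Let $Z(x)\in H^*(A/G)$ be the class given by $\tr_-\tilde Y(x)$ through Lemma \ref{orbit}. In degree 1 it does not depend on the lift, because $H^1(A/G)\cong H^1_-(A)$ by that lemma. The additive statements now follow from (\ref{seqR}) with $j=2k$, Proposition \ref{equivR}(b) and Lemma \ref{orbit}. So do the first two statements about products.

By (\ref{transfer}), $b\,\tr_-\tilde Y(x)=\tr_-(\bar b\,\tilde Y(x))$. The class $\bar b\,\tilde Y(x)$ has degree $\ge3$ and lifts $Y(\bar bx)$, so it equals $\tilde Y(\bar bx)$. This gives the first formula.

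The product $Z(x)Z(x')$ has positive even degree, so it can be computed in $H^*_+(A)$. By Theorem \ref{planar}, $\overline{\tr_-Y(x)}=Y(x)+\tau^*Y(x)=2Y(x)-Dx$. Therefore
$$\tr_-Y(x)\cdot\tr_-Y(x')=\tr_+\big((2Y(x)-Dx)\,Y(x')\big)=\tr_+Y\big((Dx)\,x'\big).$$
Now apply Proposition \ref{equivR}(c). \cqfd

\begin{Corollary}\label{mod2}
For all $\alpha$ with $\alpha_m$ maximal, $H^1(\polr(\alpha);\Z_2)\cong K^1/2B_\R^1$, and for $k\ge2$
$$H^k(\polr(\alpha);\Z_2)\cong K^k/2K^k\ \oplus\ \Phi/\Phi_k.$$
The classes coming from $K$ multiply as in $B_\R$. The summands $\Phi/\Phi_k$ annihilate all classes of positive degree.
\end{Corollary}

\preu Let $k\ge1$. By (\ref{seqR}) and Proposition \ref{equivR}(b), $H^k_+(A,\Sigma)=K^k$, and the torsion subgroup of $H^{k+1}_-(A,\Sigma)$ is $\delta\Phi\cong\Phi/\Phi_k$. The Bockstein sequence for $\Z(k)$ gives
$$0\to K^k/2K^k\to H^k_G(A,\Sigma;\Z_2)\to\Phi/\Phi_k\to0,$$
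where the first map is multiplicative. The Bockstein $H_G^{k-1}(\Sigma;\Z_2)\to H^k_+(\Sigma)=\Phi$ is onto and commutes with $\delta$ up to sign. So the sequence can be split by coboundaries, and Lemma \ref{orbit} gives the claims for $k\ge2$ and for the products.

By the same lemma, $H^1(\polr(\alpha);\Z_2)$ is the image of $H^1_G(A,\Sigma;\Z_2)$, hence of $K^1$, in $H^1_G(A;\Z_2)$. The latter group is $B^1_\R/2B^1_\R$, because $H^2_-(A)$ is torsion-free. \cqfd

For generic $\alpha$ one has $\Phi=0$, and the ring is $B_\R\otimes\Z_2$. This is \cite[Corollary 9.2]{HK}.

\section{Examples}\label{examples}

\begin{Example}\rm
\emph{The equilateral hexagon in space.} Here $\pol(\alpha)$ is the Segre cubic threefold. By Corollary \ref{equicor}, its cohomology groups in degrees $0,\dots,6$ are $\Z,0,\Z,\Z^5,\Z^6,0,\Z$. The group $H^2$ is generated by $\omega=2R+V_1+\dots+V_5$.

Evaluation at the $z_J$ with $|J|\le2$ identifies $B^6$ with the functions on these $J$, modulo the functions ${\bf 1}_\emptyset+{\bf 1}_{\{i\}}$ coming from (R3). Then $H^6$ is generated by ${\bf 1}_\emptyset$. The class $\omega$ takes the value $2-|J|$ at $z_J$. So $\omega^3=8\cdot{\bf 1}_\emptyset+\sum_i{\bf 1}_{\{i\}}=3\cdot{\bf 1}_\emptyset$, in agreement with the degree of the cubic.
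\end{Example}

\begin{Example}\rm
\emph{Exotic products.} For $\alpha=(1,1,1,3,3,4)$, the space $\pol(\alpha;\R^2)$ is the connected sum of two 3-tori; this is the example of \cite[\S4]{Da}. The ideal $\cali$ is generated by $X_4$, $X_5$ and $X_1X_2X_3$, and $\caln$ by the $X_jX_4X_5$ with $j\le3$. Put $a_j=Y_{\{j,4,5\}}$ and $b_j=X_j-a_j$. Theorem \ref{planar} gives $a_ja_k=X_ja_k$, that is, $b_ja_k=0$. The relation $X_1X_2X_3=0$ becomes $a_1a_2a_3+b_1b_2b_3=0$. This is the ring of the connected sum.
\end{Example}

\begin{Example}\rm
\emph{The equilateral pentagon in the plane.} The long subsets of $[4]$ are the four triples and $[4]$ itself. Theorem \ref{planar} gives $H^1(\pol(\alpha;\R^2))\cong\Z^8$, as expected of a surface of genus 4.

In $B_\R$ we have $V_iV_j=0$ for $i\ne j$, and the relators $r_L$ give $RV_1=\dots=RV_4=R^2$. So $H^1(\polr(\alpha))\cong\Z^4$ and $H^2(\polr(\alpha))=\Z_2\cdot R^2$. Any two distinct generators $Z(X_L)$ have product $s_{[4]}=R^2$. This is the integer ring of the connected sum of five projective planes.
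\end{Example}

\begin{thebibliography}{FHS}
\small
\bibitem[Br]{Br} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Da]{Da} D.~M.~Davis, On the zero-divisor-cup-length of spaces of oriented isometry classes of planar polygons, arXiv:1511.05783.

\bibitem[DRS]{DRS} B.~Delarue, P.~Ramacher and M.~Schmitt, Singular cohomology of symplectic quotients by circle actions and Kirwan surjectivity, arXiv:2312.03634.

\bibitem[FF]{FF} M.~Farber and V.~Fromm, The topology of spaces of polygons, arXiv:1105.0613.

\bibitem[FHS]{FHS} M.~Farber, J.-C.~Hausmann and D.~Sch\"utz, On the conjecture of Kevin Walker, arXiv:0708.2995.

\bibitem[FS]{FS} M.~Farber and D.~Sch\"utz, Homology of planar polygon spaces, \emph{Geom. Dedicata} 125 (2007), 75--92.

\bibitem[Fr]{Fr} M.~Franz, Big polygon spaces, arXiv:1403.4485.

\bibitem[HK]{HK} J.-C.~Hausmann and A.~Knutson, The cohomology ring of polygon spaces, \emph{Ann. Inst. Fourier} 48 (1998), 281--321; arXiv:dg-ga/9706003.

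\bibitem[Ka1]{Ka1} Y.~Kamiyama, The homology of singular polygon spaces, \emph{Canad. J. Math.} 50 (1998), 581--594.

\bibitem[Ka2]{Ka2} Y.~Kamiyama, Topology of equilateral polygon linkages in the Euclidean plane modulo isometry group, \emph{Osaka J. Math.} 36 (1999), 731--745.

\bibitem[KM]{KM} M.~Kapovich and J.~Millson, The symplectic geometry of polygons in Euclidean space, \emph{J. Differential Geom.} 44 (1996), 479--513.

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[Kl]{Kl} A.~Klyachko, Spatial polygons and stable configurations of points in the projective line, in \emph{Algebraic geometry and its applications (Yaroslavl, 1992)}, Vieweg, 1994, 67--84.

\bibitem[Sc]{Sc} D.~Sch\"utz, The isomorphism problem for planar polygon spaces, arXiv:0906.4499.

\bibitem[Wi]{Wi} R.~M.~Wilson, A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets, \emph{European J. Combin.} 11 (1990), 609--615.
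\end{thebibliography}

\end{document}
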